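\documentclass[leqno]{amsart}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbf R}}
\def\Sch{{\mathcal S}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\si{{\sigma}}
\def\Tend#1#2{\mathop{\longrightarrow}\limits_{#1\rightarrow#2}}

\numberwithin{equation}{section}

\begin{document}

\title[Frequency saturation: a short proof]{Frequency saturation for the
nonlinear Schr\"odinger equation: a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~Carles has shown that filtering the density in the nonlinear
Schr\"odinger equation gives a globally well-posed model, which
approximates the original equation at a rate dictated by the regularity
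of the solution. We give a short proof of these results. All the
convergence statements follow from one scalar inequality, and the
equation is never differentiated. The error estimates require no
dispersion, and hold in every dimension and for every odd power.
\end{abstract}
\keywords{Nonlinear Schr\"odinger equation; frequency cut-off; error
estimates}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $\si\ge 1$ be an integer and $\epsilon\in\{\pm1\}$. This note
compares the Cauchy problem
\begin{equation}\label{eq:nls}
  i\d_t u+\Delta u=\epsilon|u|^{2\si}u,\quad (t,x)\in[0,T]\times\R^d;
  \quad u_{\mid t=0}=u_0,
\end{equation}
with its frequency saturated version
\begin{equation}\label{eq:sat}
  i\d_t u^h+\Delta u^h=\epsilon\big(\Pi_h(|u^h|^2)\big)^\si u^h;
  \quad u^h_{\mid t=0}=u_0.
\end{equation}
Here $0<h\le1$, and $\Pi_h$ is the Fourier multiplier of symbol
$\chi(h\xi)$, where $\chi\in\Sch(\R^d)$ is real, even, and equal to one
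on the unit ball.

Set $s_c=d/2-1/\si$. Equation \eqref{eq:nls} is locally well-posed in
$H^s$ for $s\ge\max(s_c,0)$ (\cite{CW,Ts}), while norm inflation occurs
for $0<s<s_c$ (\cite{BGT,CCT}). R\'emi Carles introduced
\eqref{eq:sat} to suppress this instability. He proved that the new
equation is globally well-posed (\cite[Theorem~2.1]{Ca}), and that it
approximates \eqref{eq:nls} in the following sense
(\cite[Theorem~4.3]{Ca}). We write $L^p_TE$ for $L^p([0,T];E)$.

\begin{theorem}[From \cite{Ca}]\label{theo:main}
Let $T>0$, and let $u$ and $u^h$ solve \eqref{eq:nls} and
\eqref{eq:sat}.\\
$1.$ Case $\si=1$, $d\le2$. If $u\in L^\infty_TL^2\cap L^{8/d}_TL^4$,
then $u^h\to u$ in $L^\infty_TL^2$ as $h\to0$.\\
$2.$ Case $\si=1$, $d=3$.
\begin{itemize}
\item[(a)] If $u,\nabla u\in L^\infty_TL^2\cap L^{8/3}_TL^4$, then
  $u^h\to u$ in $L^\infty_TH^1$.
\item[(b)] If $u\in L^\infty_TH^s$ for some $s>3/2$, then
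\begin{equation}\label{eq:rates}
  \|u-u^h\|_{L^\infty_TL^2}\lesssim h^s,\qquad
  \|u-u^h\|_{L^\infty_TH^1}\lesssim h^{s-1}.
\end{equation}
\end{itemize}
$3.$ Case $\si\ge1$, $d\le2$. If $u\in L^\infty_TH^s$ for some $s\ge1$
with $s>d/2$, then $u^h\to u$ in $L^\infty_TH^1$, and \eqref{eq:rates}
holds.
\end{theorem}

The proof in \cite{Ca} uses Strichartz estimates in every case. It runs
a bootstrap argument for the error at the $L^2$ level, then
differentiates the error equation and runs another one at the $H^1$
level. It ends with a lemma (\cite[Lemma~4.5]{Ca}) in which the source
term and its gradient are estimated separately under each assumption.
\smallbreak

Our purpose is to prove both theorems of \cite{Ca}, without relying on
any statement from that paper, and to dispense with the second
bootstrap, the gradient estimates and the lemma. Two observations make
this possible.
\begin{itemize}
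\item In each case, there is one space $E$ such that a product of
  $2\si+1$ elements of $E$ lies in the space $H^s$ of the data: $E$ is
  $L^6$, $W^{1,3}$, or $H^s$ itself. The whole nonlinearity can then be
  measured in $L^1_TH^s$, and convergence reduces to a scalar inequality
  which is the same in all cases (Section~\ref{sec:product}).
\item When $s>d/2$, it is better to prove first the convergence in
  $H^s$, with no rate. The functions $u^h$ are then uniformly bounded,
  so the $L^2$ rate is given by Gronwall lemma, and the $H^1$ rate by
  interpolation (Section~\ref{sec:smooth}).
\end{itemize}
As a result, \eqref{eq:rates} is freed from the restrictions on $d$ and
$\si$. Dispersion enters only in points 1 and 2(a), treated in
Section~\ref{sec:rough}. Global well-posedness is recovered in
Section~\ref{sec:gwp}. An appendix, not needed for
Theorem~\ref{theo:main}, extends the convergence to all
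$s\ge\max(s_c,0)$.
\smallbreak

The tools are classical. Organizing a Cauchy theory around one linear
and one multilinear estimate is a familiar scheme, formalized for
instance in \cite{BT}, and the subdivision of the time interval is the
usual one in perturbation theory; see e.g. \cite{TVZ}. The algebra
property of $H^s$ is used in \cite[Proposition~3.1]{Ca}, to bound the
error in a norm above $H^{d/2}$ when $u$ has additional derivatives.
Limits from Hartree type equations to \eqref{eq:nls} have also been
studied in connection with Bose gases: see \cite{NS} for the quintic
equation on $\R^3$, \cite{CH} for global in time rates in the defocusing
cubic case on $\R^3$, and \cite{AR} for critical regularity on the
three-dimensional torus. The last two papers work in $U^p$--$V^p$
spaces. As in \cite{AR}, we write the nonlocal nonlinearity as an
average of products of translates.

\subsection*{Notations}

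We set $m=2\si+1$, $S(t)=e^{it\Delta}$, $\tau_yf=f(\cdot-y)$, and
\begin{equation*}
  K(x)=\frac1{(2\pi)^d}\int_{\R^d}e^{ix\cdot\xi}\chi(\xi)d\xi .
\end{equation*}
Thus $K\in\Sch(\R^d)$ is real-valued and $\int K=1$. For $0\le h\le1$,
we write
\begin{equation*}
  \Pi_hf=\int_{\R^d}K(y)\,\tau_{hy}f\,dy,\qquad
  N_h(f)=\big(\Pi_h(|f|^2)\big)^\si f,
\end{equation*}
so that $N_0(f)=|f|^{2\si}f$, and $\Pi_h$ has norm at most
$\|K\|_{L^1}$ on every $L^q$. Constants implied by $\lesssim$ never
depend on $h$. Solutions are understood in the sense of Duhamel's
formula. They are continuous in time with values in $\Sch'$, so
$u\in L^\infty_TH^s$ implies $u_0\in H^s$.

\section{Global well-posedness for a fixed cut-off}
\label{sec:gwp}

In this section only, $K$ is any real-valued Schwartz function, and the
Laplacian is replaced by any Fourier multiplier $P(D)$ with real symbol:
\begin{equation}\label{eq:P}
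  i\d_tu+P(D)u=\epsilon V(u)u,\qquad V(u)=(K\ast|u|^2)^\si .
\end{equation}
The next result is \cite[Theorem~2.1]{Ca}, stated there for integer $s$.
The key point, that the mass controls the potential, is taken from that
paper.

\begin{theorem}\label{theo:gwp}
Let $s\ge0$ and $n=\lceil s\rceil$. Each $u_0\in H^s$ generates a unique
solution $u\in C(\R;H^s)$ to \eqref{eq:P}, and
$\|u(t)\|_{L^2}=\|u_0\|_{L^2}$. Two such solutions satisfy
\begin{equation}\label{eq:lip}
  \|u(t)-v(t)\|_{H^s}\le e^{C|t|}\|u_0-v_0\|_{H^s},\quad t\in\R,
\end{equation}
where $C$ depends only on $d,s,\si$ and on upper bounds for
$\|K\|_{W^{n,\infty}}$, $\|u_0\|_{H^s}$, $\|v_0\|_{H^s}$.
\end{theorem}

\begin{proof}
Convolution with $K$ maps $L^1$ to the algebra $W^{n,\infty}$, so
$V:L^2\to W^{n,\infty}$ is bounded and Lipschitz on balls. Moreover,
$\|gf\|_{H^s}\lesssim\|g\|_{W^{n,\infty}}\|f\|_{H^s}$, by Leibniz rule
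and interpolation. With the unitary group $U(t)=e^{itP(D)}$ and
$a(t)=U(-t)u(t)$, \eqref{eq:P} becomes
\begin{equation*}
  \dot a=-i\epsilon\,U(-t)\big(V(U(t)a)\,U(t)a\big),
\end{equation*}
to which the Cauchy--Lipschitz theorem applies in $H^s$. Since $V$ is
real, $\operatorname{Re}\langle\dot a,a\rangle_{L^2}=0$, and the mass is
conserved. Hence $V(u(t))$ stays bounded in $W^{n,\infty}$, so
$\|u(t)\|_{H^s}\le e^{C|t|}\|u_0\|_{H^s}$, and $u$ is global. Finally,
\begin{equation*}
  \|V(u)u-V(v)v\|_{H^s}\le C\|u-v\|_{H^s}+C\|v\|_{H^s}\|u-v\|_{L^2}.
\end{equation*}
For $s=0$, Gronwall lemma gives \eqref{eq:lip}. For $s>0$, the last term
is therefore at most $Ce^{C|t|}\|u_0-v_0\|_{H^s}$, with a larger $C$,
and Gronwall lemma gives \eqref{eq:lip} with the factor
$(1+C|t|)e^{C|t|}\le e^{2C|t|}$.
\end{proof}

\section{From a product estimate to convergence}
\label{sec:product}

Let $E$ be a Sobolev space $W^{k,q}(\R^d)$, with $k\ge0$ and
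$2\le q<\infty$ (a Bessel potential space if $k$ is not an integer).
Translations and complex conjugation are isometries of $E$, and
$\tau_yf\to f$ in $E$ as $y\to0$, for every $f\in E$.

\begin{proposition}\label{prop:key}
Let $s\ge0$, and assume that
\begin{equation}\label{eq:hyp}
  \|f_1\cdots f_m\|_{H^s}\lesssim\prod_{j=1}^m\|f_j\|_E
  \quad\text{and}\quad
  \|S(\cdot)f\|_{L^m_TE}\lesssim\|f\|_{H^s}.
\end{equation}
If $u_0\in H^s$ and $u\in L^m_TE$ solves \eqref{eq:nls}, then $u^h\to u$
in $L^\infty_TH^s$ as $h\to0$.
\end{proposition}

\begin{proof}
For $0\le h\le 1$, $N_h(f)$ is an average of products of $m$ factors,
against a finite measure which does not depend on $h$:
\begin{equation*}
  N_h(f)=\int_{(\R^d)^\si}f\,|\tau_{hy_1}f|^2\cdots|\tau_{hy_\si}f|^2\,
  K(y_1)\cdots K(y_\si)\,dy_1\cdots dy_\si .
\end{equation*}
Changing the factors one at a time, we deduce from the product estimate
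that
\begin{align}
  \|N_h(f+g)-N_h(f)\|_{H^s}&\lesssim\|f\|_E^{m-1}\|g\|_E+\|g\|_E^m,
  \label{eq:stab}\\
  \|N_h(f)-N_0(f)\|_{H^s}&\lesssim\|f\|_E^{m-1}
  \int_{\R^d}|K(y)|\,\|\tau_{hy}f-f\|_E\,dy.
  \label{eq:cons}
\end{align}
By \eqref{eq:cons} and dominated convergence, with majorant
$2|K(y)|\,\|u(t)\|_E^m$,
\begin{equation*}
  \delta_h:=\|N_h(u)-N_0(u)\|_{L^1_TH^s}\Tend h00 .
\end{equation*}

Let $w=u^h-u$ and
\begin{equation*}
  z(t)=\|N_h(u^h)-N_0(u)\|_{L^1_tH^s}.
\end{equation*}
This nondecreasing function is finite and continuous on $[0,T]$, since
$N_h(u^h)\in C(\R;H^s)$ by Section~\ref{sec:gwp}, and
$N_0(u)\in L^1_TH^s$ by \eqref{eq:hyp}. We have
\begin{equation}\label{eq:duhamel}
  w(t)=-i\epsilon\int_0^tS(t-t')\big(N_h(u^h)-N_0(u)\big)(t')\,dt',
\end{equation}
so Minkowski inequality and the linear estimate in \eqref{eq:hyp} give
\begin{equation*}
  \|w\|_{L^\infty_tH^s}\le z(t),\qquad \|w\|_{L^m_tE}\lesssim z(t).
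\end{equation*}
Integrate \eqref{eq:stab} over $[a,t]\subset[0,T]$, with $f=u$ and
$g=w$. By H\"older inequality,
\begin{equation}\label{eq:scalar}
  z(t)\le z(a)+\delta_h
  +C\Big(\|u\|_{L^m([a,t];E)}^{m-1}+z(t)^{m-1}\Big)z(t),
\end{equation}
with $C$ independent of $a$, $t$ and $h$.

Fix $\eta>0$ with $C\eta^{m-1}\le1/4$, and $0=t_0<\dots<t_J=T$ with
$\|u\|_{L^m([t_j,t_{j+1}];E)}\le\eta$ for all $j$; neither choice
involves $h$. Let $t_*$ be the largest time in $[0,T]$ such that
$z(t_*)\le\eta$. For $t\in[t_j,t_{j+1}]$ with $t\le t_*$,
\eqref{eq:scalar} yields $z(t)\le2z(t_j)+2\delta_h$. Since $z(0)=0$, we
infer $z(t_*)\le2^{J+1}\delta_h$. For small $h$ this is less than
$\eta$, so $t_*=T$ by continuity, and
$\|w\|_{L^\infty_TH^s}\le2^{J+1}\delta_h\to0$.
\end{proof}

\section{Error estimates in the smooth case}
\label{sec:smooth}

The following statement contains points 2(b) and 3 of
Theorem~\ref{theo:main}, since $s\ge 1$ and $s>d/2$ in both of them.

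\begin{theorem}\label{theo:smooth}
Let $d,\si\ge1$ and $s>d/2$. If $u\in L^\infty_TH^s$ solves
\eqref{eq:nls}, then $u^h\to u$ in $L^\infty_TH^s$ as $h\to0$, and
\begin{equation*}
  \|u-u^h\|_{L^\infty_TH^k}\lesssim h^{s-k},\qquad 0\le k\le s,\quad
  0<h\le1.
\end{equation*}
\end{theorem}

\begin{proof}
The space $E=H^s$ satisfies \eqref{eq:hyp}, because it is an algebra on
which $S(t)$ is unitary. Proposition~\ref{prop:key} gives the
convergence. In particular, $u^h$ is bounded in $L^\infty_TH^s$
uniformly for $h\le h_0$, for some $h_0>0$. The same is true for
$h_0\le h\le1$, by \eqref{eq:lip} with $v=0$ and the kernel
$h^{-d}K(\cdot/h)$.

By Sobolev embedding, $u$, $u^h$ and $\Pi_h(|u^h|^2)$ are thus bounded
on $[0,T]\times\R^d$, uniformly in $h$. As
$(\rho,\zeta)\mapsto\rho^\si\zeta$ is Lipschitz on bounded sets, we
have, with $w=u^h-u$,
\begin{align*}
  \|N_h(u^h)-N_0(u)\|_{L^2}
  &\lesssim\|w\|_{L^2}+\big\|\Pi_h(|u^h|^2-|u|^2)\big\|_{L^2}
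   +\big\|(\Pi_h-1)(|u|^2)\big\|_{L^2}\\
  &\lesssim\|w\|_{L^2}+h^s .
\end{align*}
For the last term, we have used that $|u|^2\in L^\infty_TH^s$, and that
$\chi(h\xi)-1$ is bounded and vanishes for $|\xi|\le1/h$. Now
\eqref{eq:duhamel} and Gronwall lemma give
$\|w\|_{L^\infty_TL^2}\lesssim h^s$, and we conclude with
$\|w\|_{H^k}\le\|w\|_{L^2}^{1-k/s}\|w\|_{H^s}^{k/s}$.
\end{proof}

\begin{remark}
Only the unitarity of $S(t)$ has been used. Theorem~\ref{theo:smooth}
therefore remains true if $\Delta$ is replaced, in both \eqref{eq:nls}
and \eqref{eq:sat}, by any $P(D)$ with real symbol.
\end{remark}

\section{Rough solutions and dispersive estimates}
\label{sec:rough}

Call $(p,q)$ admissible if $2<p\le\infty$, $2\le q<\infty$ and
$2/p=d(1/2-1/q)$. We use the non-endpoint Strichartz estimates
(\cite[Theorem~2.3.3]{Caz}): if $(p,q)$ and $(p_1,q_1)$ are admissible
and $i\d_tv+\Delta v=F$, then
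\begin{equation}\label{eq:strichartz}
  \|v\|_{L^p_TL^q}\lesssim\|v(0)\|_{L^2}+\|F\|_{L^{p_1'}_TL^{q_1'}}.
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{theo:main}]
In the two remaining cases $m=3$, and we check the assumptions of
Proposition~\ref{prop:key}.
\smallbreak

For point 1, take $s=0$ and $E=L^6$. The product estimate is H\"older
inequality. The linear estimate holds since $(6/d,6)$ is admissible and
$6/d\ge3$. Next, $|u|^2u\in L^{8/(3d)}_TL^{4/3}$, and
$8/(3d)\ge(8/d)'$ because $d\le2$. So \eqref{eq:strichartz} with
$(p_1,q_1)=(8/d,4)$ shows that $u\in L^{6/d}_TL^6\subset L^3_TE$.
\smallbreak

For point 2(a), take $s=1$ and $E=W^{1,3}(\R^3)$. The product estimate
follows from Leibniz rule, the embedding $E\hookrightarrow L^{12}$, and
$\frac12=\frac13+\frac1{12}+\frac1{12}$. The linear estimate holds since
$(4,3)$ is admissible and $S(t)$ commutes with $\nabla$. Finally, the
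inequality $\|f\|_{L^3}^3\le\|f\|_{L^2}\|f\|_{L^4}^2$, applied to $u$
and $\nabla u$, shows that $u\in L^3_TE$, since $8/3\ge 2$.
\end{proof}

\appendix

\section{Convergence down to the critical regularity}

If one accepts the fractional Leibniz rule, Proposition~\ref{prop:key}
covers the whole range $s\ge\max(s_c,0)$. This rule (see e.g.
\cite{GO}) states that for $s\ge0$ and exponents in $(1,\infty)$ with
$1/a=1/a_1+1/b_1=1/a_2+1/b_2$,
\begin{equation}\label{eq:KP}
  \|fg\|_{W^{s,a}}\lesssim\|f\|_{W^{s,a_1}}\|g\|_{L^{b_1}}
  +\|f\|_{L^{a_2}}\|g\|_{W^{s,b_2}}.
\end{equation}

\begin{proposition}
Let $d,\si\ge1$ and $s\ge\max(s_c,0)$. Set $q=6$ if $d=\si=1$, and
$1/q=1/2-2/(dm)$ otherwise. If $u_0\in H^s$ and $u\in L^m_TW^{s,q}$
solves \eqref{eq:nls}, then $u^h\to u$ in $L^\infty_TH^s$ as $h\to0$.
\end{proposition}

\begin{proof}
We check \eqref{eq:hyp} for $E=W^{s,q}$. Define $r$ by
$1/2=1/q+(m-1)/r$. If $d=\si=1$, then $r=q=6$, and $(6,6)$ is
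admissible. Otherwise, $r=dm\si$ and $d/q-d/r=s_c\in[0,s]$, so
$2<q\le r$, and $(m,q)$ is admissible. In both cases
$E\hookrightarrow L^r$, and \eqref{eq:strichartz} gives the linear
estimate. By \eqref{eq:KP}, H\"older inequality and induction on
$n\le m$, the product maps $E^n$ boundedly to $W^{s,q_n}\cap L^{r/n}$,
where $1/q_n=1/q+(n-1)/r$. Since $q_m=2$, this is the product estimate.
\end{proof}

\end{document}
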